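\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[The Chafee--Infante problem without symmetry]{The non-autonomous Chafee--Infante problem without symmetry: gradient structure, connections and loss of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K58, 35B41, 37B55, 37L30}
\keywords{Chafee--Infante problem, pullback attractor, Morse decomposition, lap number, semiconjugacy, periodic solutions}

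\begin{abstract}
We describe the attractor of $u_t=u_{xx}+\lambda u-g(t,x,u)$ on $(0,\pi)$, with Dirichlet conditions, for an absorption $g$ that may depend on $x$ and need not be odd. If $N^2<\lambda\le (N+1)^2$, the skew-product attractor has a Morse decomposition into $2N+1$ sets, and a semiconjugacy maps each of its fibres onto a Chafee--Infante model flow in an $N$-ball. In particular, all the connections of the autonomous problem persist, with arbitrarily prescribed transition times. For increasing $g$ the fibres have dimension exactly $N$. This extends a theorem of Broche, Carvalho and Valero, who treated $g=\beta(t)u^3$ and non-resonant $\lambda$ by reflection arguments. One part of their theorem, that each Morse set carries a single solution, does need symmetry. It survives for $\lambda\le4$, but for every $\lambda>4$ a periodic coefficient and a non-odd nonlinearity of Chafee--Infante type can produce any number of periodic solutions with one interior zero.
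\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{P}
\begin{split}
&u_t=u_{xx}+\lambda u-g(t,x,u),\quad t>s,\ x\in(0,\pi),\\
&u(t,0)=u(t,\pi)=0,\qquad u(s,\cdot)=u_0\in X:=H^1_0(0,\pi),
\end{split}
\end{equation}
in which $\lambda>1$ and the absorption $g$ satisfies the following conditions.
\begin{itemize}
\item[(H1)] $g$ and $g_u$ are bounded and uniformly continuous on $\R\times[0,\pi]\times[-R,R]$ for each $R>0$, and $g(t,x,0)=g_u(t,x,0)=0$.
\item[(H2)] $\inf_{t,x}g(t,x,u)/u>0$ for each $u\ne0$, and there is $R_0>0$ such that $g(t,x,u)/u\ge\lambda$ for $|u|\ge R_0$.
\end{itemize}
The basic example is $g=\beta(t,x)u^3$, with $\beta$ uniformly continuous and lying between two positive constants. It also has the next two properties, which are assumed only where we say so.
\begin{itemize}
\item[(H3)] $\inf_{t,x}\,[g(t,x,u)-g(t,x,v)]>0$ whenever $u>v$.
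\item[(H4)] $\inf_{t,x}\,[g(t,x,u)/u-g(t,x,\kappa u)/(\kappa u)]>0$ whenever $u\neq0$ and $0<\kappa<1$.
\end{itemize}
Throughout the paper, $N\ge1$ is the integer for which
\[
N^2<\lambda\le(N+1)^2 .
\]

Let $\Sigma$ be the closure of the set of time translates $\theta_tg=g(\cdot+t,\cdot,\cdot)$, with respect to locally uniform convergence of $g$ and $g_u$. It is a compact metric space, and its elements satisfy the same hypotheses as $g$, with the same bounds. A \emph{solution for} $\gamma\in\Sigma$ is a solution of \eqref{P} with $\gamma$ in place of $g$. We denote the corresponding evolution process by $T_\gamma(t,s)$. By (H2) and comparison, solutions exist for all $t\ge s$ and
\begin{equation}\label{sup}
\|u(t)\|_\infty\le R_0+Ce^{-(t-s)}\|u(s)\|_\infty .
\end{equation}
Hence the skew-product semiflow $\Pi(t)(u_0,\gamma)=(T_\gamma(t,0)u_0,\theta_t\gamma)$ on $X\times\Sigma$ has a global attractor (see \cite{CLRbook}), namely
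\[
\A=\{(u(0),\gamma):\ u:\R\to X\text{ is a bounded global solution for }\gamma\}.
\]
Its fibre over $\gamma$ is written $\mathscr A_\gamma$. The pullback attractor of \eqref{P} is $\mathscr A(t)=\mathscr A_{\theta_tg}$. We write $W^u(0)(t)$ for the set of values at time $t$ of the global solutions of \eqref{P} that tend to zero at $-\infty$.

\begin{definition}
Let $\Psi_j^\pm$ be the set of $\phi\in C^1([0,\pi])$ that vanish at $0$, at $\pi$ and at exactly $j-1$ interior points, have only simple zeros, and satisfy $\pm\phi'(0)>0$. Let $\M_j^\pm$ be the set of points $(u(0),\gamma)\in\A$ such that $u(t)\in\Psi_j^\pm$ for all $t\in\R$ and $\inf_t\|u(t)\|_{L^2}>0$. Put $\M_0=\{0\}\times\Sigma$.
\end{definition}

The autonomous case $g=f(u)$, with $uf''(u)>0$ for $u\ne0$, is classical. Chafee and Infante \cite{CI} proved that there are exactly $2N+1$ equilibria: zero, and one equilibrium $\phi_j^\pm\in\Psi_j^\pm$ for each sign and each $j\le N$. They did not assume that $f$ is odd. Zero connects to every $\phi_j^\pm$, and $\phi_j^\pm$ connects to both $\phi_k^+$ and $\phi_k^-$ exactly when $k<j$ (see \cite{Henry2,FR}).

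For $g=\beta(t)u^3$, Carvalho, Langa and Robinson \cite{CLR} constructed global solutions $\xi_j^\pm$, the non-autonomous equilibria, which take the place of $\phi_j^\pm$. The work closest to ours is that of Broche, Carvalho and Valero \cite{BCV}. For the same $g$, and $\lambda$ not a perfect square, they showed that zero and the $\xi_j^\pm$ give a Morse decomposition of the skew-product attractor, and that zero connects to each $\xi_j^\pm$. They conjectured, among other things, that the remaining connections exist and that $\mathscr A(t)$ is the closure of $W^u(0)(t)$. Small perturbations of the autonomous problem are covered by \cite{BCLR}. Computer-assisted results for particular periodic $\beta$ are given in \cite{Ban}.

The arguments of \cite{CLR,BCV} depend on symmetry. An odd nonlinearity that is independent of $x$ allows one to reflect solutions. The zeros of the limiting solutions are then pinned at the points $k\pi/j$, and the problem reduces to one for positive solutions on $(0,\pi/j)$. Without symmetry the zeros move and this reduction is lost. Our purpose is to decide which conclusions of \cite{BCV} remain true. We obtain the following, for all $\lambda$, including the resonant values.
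\begin{enumerate}
\item The sets $\M_0$ and $\M_j^\pm$, $1\le j\le N$, form a Morse decomposition of $\A$. The nodal type of a solution decides which of them contains its $\omega$-limit set (Theorem \ref{morse}).
\item There is a semiconjugacy that maps every fibre of $\A$ onto a model flow with the equilibria and connections of the autonomous problem. All these connections occur in every fibre, and the times at which zeros are lost can be prescribed (Theorem \ref{semi}).
\item Under (H3), every fibre is a Lipschitz graph over a neighbourhood of zero in the space of the first $N$ Fourier modes (Theorem \ref{dim}).
\item Under (H4), the fibres of the Morse sets are single points if $\lambda\le4$, or if $g$ is odd and independent of $x$ (Theorem \ref{unique}). For every $\lambda>4$ this fails without oddness, already for $g=\beta(t)f(u)$ with $\beta$ periodic and $f$ in the class of \cite{CI}. The equality $\mathscr A(t)=\overline{W^u(0)(t)}$ fails as well (Theorem \ref{counter}).
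\end{enumerate}

What replaces reflection is an inequality for the product of the $L^2$ norms of a solution over its moving nodal intervals (Lemma \ref{nodal}). The other tools for (1)--(3) have a long history. Morse decompositions by a discrete Lyapunov function appear in \cite{MP}. The degree argument for (2) adapts the $y$-map of Brunovsk\'y and Fiedler \cite{BF}. Semiconjugacies onto model flows were constructed for autonomous equations in \cite{Mi,MM}. The use of the lap number to represent an attractor as a graph goes back to \cite{Jolly,Br}; see \cite{Ku} for a recent use.

Section \ref{basic} collects facts on linear equations. Section \ref{limits} deals with the limit sets and Section \ref{conn} with the connections. Section \ref{structure} treats the dimension and the cases of uniqueness. The counterexample is built in Section \ref{nonodd}, and Section \ref{final} contains comments and open problems.

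\section{Basic facts}\label{basic}

We write $\|\cdot\|$ for the norm of $L^2(0,\pi)$ and $S(t)$ for the semigroup generated by $\partial_{xx}+\lambda$ with Dirichlet conditions. Let $E_n$ be the span of $\sin x,\dots,\sin nx$, let $P_n$ be the orthogonal projection onto $E_n$, and put $Q_n=I-P_n$.

\subsection{Properties of linear equations}

Bounded solutions of \eqref{P}, and their differences, are strong solutions of
\begin{equation}\label{L}
w_t=w_{xx}+a(t,x)w,\qquad w(t,0)=w(t,\pi)=0,\qquad \|a\|_\infty\le K .
\end{equation}

\smallskip\noindent\textbf{(a) Compactness.} We have $\|w(t)\|\le e^{K(t-s)}\|w(s)\|$ for $s\le t$. Consider a sequence of solutions of \eqref{L} on an open interval, with the same $K$, which is bounded in $L^2$ on compact subintervals. By parabolic smoothing, a subsequence converges in $C^1([0,\pi])$, locally uniformly in time. The limit solves \eqref{L} with a weak-$*$ limit of the coefficients. Convergence of solutions will always be understood in this sense.

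\smallskip\noindent\textbf{(b) Lap number.} We use the theorem of Angenent \cite{An}, together with backward uniqueness, in the following form.

\begin{lemma}\label{lap}
Let $w\not\equiv0$ solve \eqref{L} on an open interval. Then $w(t)$ has finitely many zeros in $(0,\pi)$ for each $t$, and their number is non-increasing. If $w(t_0)$ has a multiple zero in $[0,\pi]$, this number is strictly smaller at times after $t_0$ than at times before $t_0$.
\end{lemma}

We call such a time $t_0$ \emph{exceptional}. Only finitely many exceptional times lie to the right of any given time. At all other times $w(t)$ belongs to one of the sets $\Psi_j^\pm$, and we define the \emph{type} of $w$ by $\iota_w(t)=\pm j$. The type is constant between exceptional times, and $|\iota_w|$ drops at each of them.

It follows from (a) and (b) that $\Pi$ is a flow on $\A$, and that convergence in $\A$ implies convergence of the corresponding global solutions.

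\smallskip\noindent\textbf{(c) Persistence of the type.} The sets $\Psi_j^\pm$ are open among $C^1$ functions that vanish at $0$ and $\pi$. So if $w_k\to w\not\equiv0$ and $t$ is not exceptional for $w$, then $\iota_{w_k}(t)=\iota_w(t)$ for large $k$. In particular, the bound $|\iota|\le N$ passes to the limit. If the $w_k$ have one and the same constant type on intervals that exhaust $\R$, then $w$ has that type and no exceptional times.

\smallskip\noindent\textbf{(d) Sine polynomials.} The elements of $E_N$ are the functions $p(\cos x)\sin x$, where $p$ is a polynomial of degree at most $N-1$. Hence a nonzero element of $E_N$ has at most $N-1$ zeros in $(0,\pi)$. Also, a continuous function $\phi$ with at most $N-1$ zeros in $(0,\pi)$ has $P_N\phi\ne0$, because some nonzero element of $E_N$ changes sign exactly where $\phi$ does.

\subsection{Normalized limits}

The next lemma rests on the cone condition from the theory of inertial manifolds (see \cite{MPS}).

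\begin{lemma}\label{cone}
Let $w$ be a nontrivial solution of \eqref{L}.
\begin{itemize}
\item[(i)] If $w$ is global and bounded, there is $C_*$, depending only on $K$, such that
\begin{equation}\label{back}
\|w(s)\|\le\sqrt2\,e^{C_*(t-s)}\|w(t)\|,\qquad s\le t .
\end{equation}
If $w$ is defined on $[t_0,\infty)$, then \eqref{back} holds there, with $C_*$ depending on $w$.
\item[(ii)] Let $w_k\not\equiv0$ satisfy \eqref{L} and \eqref{back}, with the same $K$ and $C_*$, on intervals that exhaust $\R$. Then a subsequence of $w_k/\|w_k(0)\|$ converges to a global solution $\bar w$ that satisfies \eqref{back} and $\|\bar w(0)\|=1$.
\item[(iii)] If $w$ is global and bounded, it has finitely many exceptional times.
\end{itemize}
\end{lemma}

\begin{proof}
Take an integer $n\ge\max\{K,1\}$ and put $p=P_nw$, $q=Q_nw$. Then
\begin{align*}
\tfrac12\tfrac{d}{dt}\big(\|q\|^2-\|p\|^2\big)&\le-(n+1)^2\|q\|^2+n^2\|p\|^2+K\|w\|^2\\
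&\le-(n^2+n)\big(\|q\|^2-\|p\|^2\big).
\end{align*}
So the inequality $\|q\|\le\|p\|$ is preserved forwards in time, and it always holds for a bounded global solution. For a solution on $[t_0,\infty)$, it holds at $t_0$ if $n$ is large. While it holds, we have $\|w\|\le\sqrt2\|p\|$ and $\frac{d}{dt}\|p\|\ge-(n^2+2n)\|p\|$. This proves (i). Part (ii) follows from \eqref{back} and (a).

For (iii), apply (ii) to $w(\cdot+t_k)$ with $t_k\to-\infty$, and let $t$ be a non-exceptional time of the limit. By (c), $|\iota_w(t+t_k)|$ is eventually constant along a subsequence. Since $|\iota_w|$ is monotone, it is bounded.
\end{proof}

\section{The $\omega$-limit and $\alpha$-limit sets}\label{limits}

Limit sets are taken in $X\times\Sigma$. The result of this section is the following.

\begin{theorem}\label{morse}
Assume \textup{(H1)} and \textup{(H2)}. The sets $\M_j^\pm$ are compact and invariant, and they are empty for $j>N$. Let $u$ be a nontrivial solution for $\gamma\in\Sigma$, and let $\pm k$ be its type for large $t$.
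\begin{itemize}
\item[(i)] If $k>N$, then $u(t)\to0$ as $t\to\infty$. If $k\le N$, the $\omega$-limit set of $u$ is contained in $\M_k^\pm$.
\item[(ii)] If $u$ is global and bounded, its type near $-\infty$ is a constant $\sigma j$, where $\sigma$ is a sign and $k\le j\le N$. Either $u(t)\to0$ exponentially as $t\to-\infty$, or $\inf_t\|u(t)\|>0$ and the $\alpha$-limit set is contained in $\M_j^\sigma$. In the second case, either $k<j$ or the whole orbit lies in $\M_j^\sigma$.
\end{itemize}
Consequently $\M_1^+,\M_1^-,\dots,\M_N^+,\M_N^-,\M_0$ is a Morse decomposition of $\A$.
\end{theorem}

We will see in Theorem \ref{semi} that all fibres of these $2N+1$ sets are nonempty. The proof of Theorem \ref{morse} needs two facts: a bounded global solution has at most $N$ nodal intervals, and zero repels solutions with at most $N$ nodal intervals. The first comes from the next inequality.

\begin{lemma}\label{nodal}
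Let $w$ solve \eqref{L} with $a=\lambda-c$, where $c\ge0$. Suppose that $w$ has constant type $\pm j$ on an open interval. Let $I_1(t),\dots,I_j(t)$ be the nodal intervals of $w(t)$, and put
\[
V(t)=\frac1j\sum_{i=1}^j\log\|w(t)\|_{L^2(I_i(t))}.
\]
Then $V\le\log\|w\|$, $V$ is locally absolutely continuous, and almost everywhere
\begin{equation}\label{V}
V'\le\lambda-j^2-\frac1{j\|w\|^2}\int_0^\pi cw^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $m_i=\int_{I_i}w^2\le\|w\|^2$. The zeros of $w$ are simple, so they move continuously. Hence, locally in time, $m_i$ is the integral of $(w_+)^2$ or of $((-w)_+)^2$ over a fixed interval. It is therefore locally absolutely continuous, with $m_i'=2\int_{I_i}ww_t$. Since $w$ vanishes at the ends of $I_i$, Poincar\'e's inequality gives
\[
\frac{m_i'}{2m_i}=\lambda-\frac1{m_i}\int_{I_i}(w_x^2+cw^2)\le\lambda-\frac{\pi^2}{|I_i|^2}-\frac1{\|w\|^2}\int_{I_i}cw^2 .
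\]
The lengths $|I_i|$ add up to $\pi$, so by convexity the average of $\pi^2/|I_i|^2$ is at least $j^2$. Averaging over $i$ yields \eqref{V}.
\end{proof}

\begin{proposition}\label{bound}
Let $u\ne v$ be bounded global solutions for $\gamma\in\Sigma$. If $v=0$, or if \textup{(H3)} holds, then $|\iota_{u-v}|\le N$.
\end{proposition}

\begin{proof}
The function $w=u-v$ solves \eqref{L} with $a=\lambda-c$, where $c\ge0$ and
\[
cw^2=(u-v)\big(\gamma(t,x,u)-\gamma(t,x,v)\big).
\]
By Lemma \ref{cone}(iii), $|\iota_w|$ equals a constant $j$ on some interval $(-\infty,t_0]$. Suppose that $j\ge N+1$, so that $\lambda-j^2\le0$. Then $V$ is non-increasing on this interval, and $\|w(t)\|\ge e^{V(t_0)}$ for $t\le t_0$.

By \eqref{sup}, $|u|,|v|\le R_0$. So there is $\eta>0$ such that, for every $t\le t_0$, we have $|w(t)|\ge\eta$ on a set of measure at least $\eta$. On that set $cw^2$ has a positive lower bound, by uniform continuity and (H2) or (H3). Now \eqref{V} shows that $V'$ is bounded above by a negative constant. Thus $V(t)\to+\infty$ as $t\to-\infty$, which contradicts $V\le\log\|w\|$.
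\end{proof}

For the second fact, put $\nu=(\lambda-N^2)/2>0$ and
\[
\varrho(r)=\sup\{g(t,x,u)/u:\ t\in\R,\ x\in[0,\pi],\ 0<|u|\le r\},\qquad \varrho(0)=0.
\]
By (H1), $\varrho(r)\to0$ as $r\to0$. Let $\mathcal F_R$ be the family of nontrivial global solutions $w$ of \eqref{L}, with $a=\lambda-c$, such that
\[
|w|\le R,\qquad 0\le c\le\varrho(|w|),\qquad|\iota_w|\le N .
\]
By Proposition \ref{bound}, every nontrivial bounded global solution for $\gamma\in\Sigma$ belongs to $\mathcal F_{R_0}$.

\begin{lemma}\label{repel}
For each $R$ there is $\delta>0$ such that every $w\in\mathcal F_R$ satisfies, for all $t$,
\begin{equation}\label{imp}
\|w(t)\|\le\delta\quad\Longrightarrow\quad\|w(t-1)\|\le e^{-\nu}\|w(t)\| .
\end{equation}
If $w$ is a nontrivial solution for $\gamma\in\Sigma$ on a half-line, and $|\iota_w|\le N$ for large $t$, then \eqref{imp} holds for some $\delta>0$ and all large $t$.
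\end{lemma}

\begin{proof}
If either statement fails, time translation gives a sequence $w_k$ as in Lemma \ref{cone}(ii), with $\|w_k(0)\|\to0$ and $\|w_k(-1)\|>e^{-\nu}\|w_k(0)\|$. Let $\bar w$ be a normalized limit. Then $|\iota_{\bar w}|\le N$ by (c). Moreover $w_k\to0$ locally uniformly, so the coefficients $c_k$ tend to zero and $\bar w_t=\bar w_{xx}+\lambda\bar w$. Hence
\[
\bar w=\sum_nb_ne^{(\lambda-n^2)t}\sin nx .
\]
By \eqref{back} the sum is finite. Its highest mode dominates as $t\to-\infty$, so that mode has index at most $N$. It follows that $\|\bar w(-1)\|\le e^{-2\nu}$, whereas by construction $\|\bar w(-1)\|\ge e^{-\nu}$.
\end{proof}

Iterating \eqref{imp} and using \eqref{back}, we find $C=C(R)$ such that, for $w\in\mathcal F_R$,
\begin{equation}\label{decay}
\|w(t)\|\le\delta\quad\Longrightarrow\quad\|w(s)\|\le Ce^{-\nu(t-s)}\ \text{ for all }s\le t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{morse}]
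Invariance is clear, and Proposition \ref{bound} shows that $\M_j^\pm$ is empty for $j>N$. By \eqref{decay}, solutions in $\M_j^\pm$ satisfy $\|u(t)\|\ge\delta$ for all $t$. This bound and the constant type pass to the limit, so $\M_j^\pm$ is compact.

(i) Through each point of the $\omega$-limit set passes a bounded global solution $v$ that is a limit of translates $u(\cdot+t_n)$, $t_n\to\infty$. By (c), either $v=0$ or $v$ has constant type $\pm k$. If $k>N$, Proposition \ref{bound} forces $v=0$.

Let $k\le N$. Choose $t_1$ so that \eqref{imp} holds for $t\ge t_1$, and let $\eta>0$ be smaller than $\delta$ and than the minimum of $\|u\|$ on $[t_1-1,t_1]$. If $\|u(t)\|<\eta$ for some $t\ge t_1$, iteration of \eqref{imp} gives the same inequality at a point of $[t_1-1,t_1]$, which is impossible. Hence $\|v\|\ge\eta$ at all times, and the orbit of $v$ lies in $\M_k^\pm$.

(ii) The first assertion follows from Lemma \ref{cone}(iii) and Proposition \ref{bound}. By \eqref{decay} and smoothing, either $u$ decays exponentially at $-\infty$ or $\|u(t)\|>\delta$ for all $t$. In the latter case, (c) shows that the $\alpha$-limit set lies in $\M_j^\sigma$. If moreover $k=j$, then $u$ has no exceptional time, and its orbit lies in $\M_j^\sigma$.
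\end{proof}

\section{Connections between the Morse sets}\label{conn}

We first describe the model flow. An \emph{itinerary} is a function $\iota:\R\to\{\pm1,\dots,\pm N\}$ such that $|\iota|$ is non-increasing and $\iota$ is constant on each level set of $|\iota|$. Itineraries that agree almost everywhere are identified. The type of a nontrivial bounded global solution is an itinerary. Put
\[
y_j(\iota)=\frac12\int_\R\big(\mathbf 1_{\{\iota=j\}}-\mathbf 1_{\{\iota=-j\}}\big)e^{-|t|}\,dt,\qquad 1\le j\le N .
\]
The numbers $|y_j|$ determine the jump times of $\iota$, and the signs of the $y_j$ determine its signs. Thus $y$ is a bijection from the set of itineraries onto the boundary of the ball
\[
\B=\Big\{z\in\R^N:\ |z|_1:=\sum_j|z_j|\le1\Big\}.
\]
With the topology of $L^1_{\rm loc}$ the itineraries form a compact space, and $y$ is a homeomorphism. Hence
\[
\varphi_t\big(r\,y(\iota)\big)=\frac{re^t}{1-r+re^t}\;y\big(\iota(\cdot+t)\big),\qquad0\le r\le1,
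\]
defines a continuous flow on $\B$. Its equilibria are $0$ and $\pm e_1,\dots,\pm e_N$, where the $e_j$ are the coordinate vectors. Zero connects to all the others, and $\pm e_j$ connects to $e_k$ and $-e_k$ exactly when $k<j$. This is the connection diagram of the autonomous problem.

\begin{theorem}\label{semi}
Assume \textup{(H1)} and \textup{(H2)}. There is a continuous map $\Theta:\A\to\B$ such that
\[
\Theta\circ\Pi(t)=\varphi_t\circ\Theta,\qquad\Theta^{-1}(0)=\M_0,\qquad\Theta^{-1}(\pm e_j)=\M_j^\pm,
\]
and $\Theta(\mathscr A_\gamma\times\{\gamma\})=\B$ for every $\gamma\in\Sigma$.

Moreover, for every $\gamma\in\Sigma$, each itinerary is the type of a bounded global solution for $\gamma$ that tends to zero at $-\infty$, and also of one that stays away from zero. In particular, over every $\gamma$, the set $\M_j^\pm$ is nonempty for $j\le N$, it receives a connection from $\M_0$, and it connects to $\M_k^+$ and $\M_k^-$ for all $k<j$.
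\end{theorem}

The angular part of $\Theta$ will be $y(\iota_u)$, a variant of the $y$-map of \cite{BF}. For the radial part we use
\[
m_w(t)=\int_{-\infty}^t\|w(s)\|^2\,ds\in[0,\infty].
\]

\begin{lemma}\label{mass}
If $w_k\in\mathcal F_R\cup\{0\}$ and $w_k\to w$, then $m_{w_k}(t)\to m_w(t)$ for every $t$.
\end{lemma}

\begin{proof}
If $m_w(t)=\infty$, apply Fatou's lemma. Otherwise $\|w(t_0)\|<\delta$ for some $t_0\le t$. Then \eqref{decay} applies to $w_k$ at $t_0$ for large $k$, and dominated convergence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
\emph{Definition of $\Theta$.} Let $u$ be a bounded global solution for $\gamma$. If $u$ is nontrivial and tends to zero at $-\infty$, Theorem \ref{morse} shows that $m_u$ increases strictly from $0$ to $\infty$. We then define $t_u$ by $m_u(t_u)=1$. If $u$ stays away from zero, then $m_u\equiv\infty$ and we put $t_u=-\infty$. If $u=0$, we put $t_u=+\infty$. In all cases, $t_u>t$ is equivalent to $m_u(t)<1$, and $t_u<t$ to $m_u(t)>1$. By Lemma \ref{mass}, $t_u\in[-\infty,\infty]$ is continuous on $\A$. By (c), $y(\iota_u)$ is continuous on $\A\setminus\M_0$. Therefore
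\[
\Theta(u(0),\gamma)=\frac{y(\iota_u)}{1+e^{t_u}}\quad(u\ne0),\qquad\Theta(0,\gamma)=0,
\]
is continuous. Replacing $u$ by $u(\cdot+t)$ shifts $\iota_u$ and changes $t_u$ into $t_u-t$. This gives $\Theta\circ\Pi(t)=\varphi_t\circ\Theta$. The preimages of the equilibria are read off from the definition.

\emph{Surjectivity.} Fix $\gamma\in\Sigma$, $y_*\in\partial\B$ and $t_*\in\R$. It suffices to find a bounded global solution $u$ for $\gamma$ with $m_u(t_*)=1$ and $y(\iota_u)=y_*$. Indeed, the image of the fibre then contains $0$ and all other interior points of $\B$, and this image is compact.

Take $n$ with $-n<t_*$. For $\sigma\in[0,1]$ and $\phi\in E_N$, define $w=w^{\sigma,\phi}$ as follows. For $t\le-n$, it is the solution in $E_N$ of $w_t=w_{xx}+\lambda w$ with $w(-n)=\phi$. For $t\ge-n$, it solves \eqref{P} with $\sigma\gamma$ in place of $g$. It exists for all time because $u\gamma(t,x,u)\ge0$, and it solves an equation of the form \eqref{L} on each half-line $(-\infty,t)$. If $\phi\ne0$, then $|\iota_w|\le N$ by (d) and Lemma \ref{lap}. Define
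\[
G_\sigma:E_N\to\R^N,\qquad G_\sigma(\phi)=m_w(t_*)\,y(\iota_w),\qquad G_\sigma(0)=0 .
\]
This map is jointly continuous in $(\sigma,\phi)$, and
\[
|G_\sigma(\phi)|_1\ge m_w(-n)\ge\frac{\|\phi\|^2}{2\lambda}.
\]
So $|G_\sigma|_1\ge2$ on the boundary of $\Omega=\{\phi\in E_N:\|\phi\|^2<4\lambda\}$, and
\[
\deg(G_1,\Omega,y_*)=\deg(G_0,\Omega,0).
\]
For $\sigma=0$ the equation is linear, so $G_0$ is odd. By Borsuk's theorem its degree is odd. Hence $G_1(\phi_n)=y_*$ for some $\phi_n\in\Omega$.

The functions $u_n=w^{1,\phi_n}$ satisfy $m_{u_n}(t_*)=1$ and $y(\iota_{u_n})=y_*$. Since $\phi_n\in\Omega$, \eqref{sup} bounds them by a constant $R$ independent of $n$. Thus $u_n\in\mathcal F_R$. As $n\to\infty$, a subsequence converges to a bounded global solution $u$ for $\gamma$. Lemma \ref{mass} gives $m_u(t_*)=1$. In particular $u\ne0$, and (c) gives $y(\iota_u)=y_*$.

Finally, let $\iota$ be an itinerary. Preimages of $\frac12y(\iota)$ and of $y(\iota)$ are the two solutions of type $\iota$ in the statement. Itineraries with one or two values give the connections, by Theorem \ref{morse}.
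\end{proof}

\section{The structure of the fibres}\label{structure}

The inequality of Lemma \ref{nodal} also determines the dimension of the attractor.

\begin{theorem}\label{dim}
Assume \textup{(H1)--(H3)}. There are $C,r>0$ such that, for every $\gamma\in\Sigma$,
\[
\|\phi-\chi\|_X\le C\|P_N(\phi-\chi)\|\qquad\text{for all }\phi,\chi\in\mathscr A_\gamma,
\]
and $P_N\mathscr A_\gamma$ contains the ball of radius $r$ about zero in $E_N$. Hence the topological, Hausdorff and box dimensions of $\mathscr A_\gamma$ are all equal to $N$.
\end{theorem}

\begin{proof}
If the inequality fails, there are nontrivial differences $w_k$ of bounded global solutions with $\|P_Nw_k(0)\|/\|w_k(0)\|_X\to0$. Let $\bar w$ be a normalized limit, as in Lemma \ref{cone}(ii). The convergence is in $C^1$, so $P_N\bar w(0)=0$. But $|\iota_{\bar w}|\le N$ by Proposition \ref{bound} and (c). So $\bar w(0)$ has at most $N-1$ interior zeros, which contradicts (d).

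The second assertion follows from the usual construction of the unstable manifold. For $p\in E_N$ and $t\le0$, consider the equation
\[
u(t)=S(t)p-\int_0^tS(t-s)P_N\gamma(s,\cdot,u(s))\,ds-\int_{-\infty}^tS(t-s)Q_N\gamma(s,\cdot,u(s))\,ds .
\]
The spectrum of $\partial_{xx}+\lambda$ lies in $[2\nu,\infty)$ on $E_N$ and in $(-\infty,0]$ on its complement. By (H1), the map $u\mapsto\gamma(s,\cdot,u)$ from $X$ to $L^2$ has a uniformly small Lipschitz constant near zero. So, for small $p$, the right side is a contraction of a small ball for the norm $\sup_{t\le0}e^{-\nu t}\|u(t)\|_X$. Its fixed point extends to a bounded global solution with $P_Nu(0)=p$.
\end{proof}

We now give conditions under which each Morse set carries a single solution. The proof combines the sublinearity argument for positive solutions (see \cite{RV}) with the reflection method of \cite{CM,BCV}.

\begin{theorem}\label{unique}
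Assume \textup{(H1)}, \textup{(H2)} and \textup{(H4)}. Then each fibre of $\M_1^\pm$ is a single point. If $g$ is odd in $u$ and independent of $x$, the same holds for $\M_j^\pm$, $1\le j\le N$.
\end{theorem}

\begin{proof}
The fibres are nonempty by Theorem \ref{semi}. We treat the plus sign, the other being analogous.

Since $\M_1^+$ is compact in $\Psi_1^+\times\Sigma$, its elements lie between two fixed positive multiples of $\sin x$. So there is a largest $\kappa\in(0,1]$ such that $\kappa v\le u$ for all pairs of solutions $u,v$ in $\M_1^+$ for the same $\gamma$. Suppose that $\kappa<1$. For a suitable constant $K$, the function $w=u-\kappa v\ge0$ satisfies
\[
w_t-w_{xx}+Kw\ge\kappa\gamma(t,x,v)-\gamma(t,x,\kappa v).
\]
By (H4), the right side is non-negative, and on $[\pi/3,2\pi/3]$ it has a positive lower bound independent of the pair and of $t$. The variation of constants formula gives $w\ge\eta\sin x$ with a uniform $\eta>0$. This contradicts the maximality of $\kappa$. So $\kappa=1$ and $u=v$.

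Now let $g$ be odd and independent of $x$, and extend solutions to odd $2\pi$-periodic functions of $x$. For $a\in\R$, the function
\[
w^u_a(t,x)=u(t,x)-u(t,2a-x)
\]
solves an equation of the form \eqref{L} on $(a,a+\pi)$. It has a multiple zero at $x=a$ exactly when $u_x(t,a)=0$.

Let $u$ be a solution in $\M_j^+$, and let $v$ be a limit of translates $u(\cdot+t_n)$, with $t_n\to+\infty$ or $t_n\to-\infty$. By Lemma \ref{cone}(iii) and (c), either $w_a^v\equiv0$, or $w_a^v$ has no exceptional times and has the type of $w_a^u$ at the corresponding end of $\R$. Hence $v(0)$ is symmetric about each of its critical points. Let $x_1$ be the first positive one. Then $v(0)$ is odd, increasing on $[-x_1,x_1]$, and symmetric about $\pm x_1$. Since $\pi$ is its $j$th positive zero, $x_1=\pi/(2j)$. So $v(0)$ is a strictly increasing function of $\sin jx$.

Suppose that $\cos ja\neq0$. The zeros of $w^v_a(0)$ are then those of $\sin j(x-a)$. Thus $w^u_a$ has $j$ nodal intervals near $-\infty$ and near $+\infty$. It has no exceptional time, so $u_x(t,a)\neq0$ for all $t$. But $u(t)$ has at least $j$ critical points in $(0,\pi)$, and they must therefore be the $j$ zeros of $\cos jx$. In particular $w^u_{\pi/(2j)}$ has a multiple zero at all times, and so it vanishes identically. This gives $u(t,x+\pi/j)=-u(t,x)$.

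Every solution in $\M_j^+$ is thus determined by its restriction to $(0,\pi/j)$, where it is a positive solution of the Dirichlet problem. The first part of the proof applies to the compact family of these restrictions.
\end{proof}

\begin{remark}
For $g=\beta(t)u^3$, the single solution in $\M_j^\pm$ is the non-autonomous equilibrium $\xi_j^\pm$ of \cite{CLR}. So Theorems \ref{morse}, \ref{semi} and \ref{unique} contain the Morse decomposition and the connections of \cite{BCV}. They also cover the resonant values of $\lambda$ and give the connections conjectured there. For $1<\lambda\le4$, only $\M_1^\pm$ occur, and the uniqueness requires no symmetry.
\end{remark}

\section{Loss of uniqueness for $\lambda>4$}\label{nonodd}

We show that oddness cannot be removed from Theorem \ref{unique}, for any $\lambda>4$.

\begin{theorem}\label{counter}
Let $\lambda>4$ and $M\ge2$. There are a smooth positive periodic function $\beta$ and a function $f\in C^\infty(\R)$ with
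\[
f(0)=f'(0)=0,\qquad uf''(u)>0\ \ (u\ne0),\qquad\lim_{|u|\to\infty}f(u)/u=\infty,
\]
such that \eqref{P} with $g=\beta(t)f(u)$ has solutions $\xi^1,\dots,\xi^M$, with the same period as $\beta$, satisfying
\[
\xi^i(t)\in\Psi_2^+\quad(1\le i\le M),\qquad\xi^{i}(t)-\xi^{i-1}(t)\in\Psi_2^+\quad(2\le i\le M)
\]
for all $t$. Moreover, $\xi^i(t)\in\mathscr A(t)\setminus\overline{W^u(0)(t)}$ for all $t$ and all $i\ge2$.
\end{theorem}

Such a $g$ satisfies (H1)--(H4). If $\beta$ is replaced by any positive constant, there is exactly one equilibrium in $\Psi_2^+$, by \cite{CI}.

In each period, $\beta$ will consist essentially of two short pulses followed by a long pause, during which all but two Fourier modes die out. The first pulse is strong and damps negative values much more than positive ones. It leaves a profile so lopsided that, in the second and weak pulse, a larger solution can suffer a smaller relative loss. We first work with instantaneous pulses and smooth them at the end.

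\subsection{The weak pulse}

Write $\langle v\rangle_k=\frac2\pi\int_0^\pi v\sin kx\,dx$. For $\tau>0$, define
\begin{gather*}
D=2\sum_{k\ge1}ke^{(\lambda-k^2)\tau}\sin kx,\\
H=S(\tau)(2\sin x-\sin2x)=2e^{(\lambda-1)\tau}(1-e^{-3\tau}\cos x)\sin x,
\end{gather*}
and $U=D-H$. We have $H\ge0$. Also $D\ge0$, since $D$ is a positive multiple of the inward normal derivative of the Dirichlet heat kernel. Put $\psi=(\cos x-e^{-3\tau})\sin x$ and
\[
\Lambda(v)=\frac4\pi\int_0^\pi v\psi\,dx=\langle v\rangle_2-2e^{-3\tau}\langle v\rangle_1 .
\]
Direct computation gives
\begin{equation}\label{ids}
\langle U\rangle_1=0,\qquad\Lambda(D)=0,\qquad\Lambda(U)=5e^{(\lambda-4)\tau}>0 .
\end{equation}
For $c\ge0$, let $Z(c)=\Lambda\big((U-c)_+\big)$. This function is continuous and vanishes for large $c$. The construction depends on the fact that it is not monotone.

\begin{lemma}\label{over}
If $\tau$ is small, there is $c_*>0$ such that $0<Z(0)<Z(c_*)$.
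\end{lemma}

\begin{proof}
Let $z=4\sqrt\tau<\pi/2$. For $x=\xi\sqrt\tau$ and $\tau\to0$, Riemann sums give
\[
\frac{\tau^{3/2}D(x)}{x}\longrightarrow\frac2\xi\int_0^\infty se^{-s^2}\sin(s\xi)\,ds=\frac{\sqrt\pi}2e^{-\xi^2/4},
\]
uniformly for $0<\xi\le4$. Since $H(x)/x$ stays bounded, $U>0$ on $(0,z]$ for small $\tau$. Also
\[
\int_0^z\psi\,dx=(1-\cos z)\big(\cos^2(z/2)-e^{-3\tau}\big)<0
\]
for small $\tau$, because the last factor is $-\tau+O(\tau^2)$. The function $\psi$ changes sign once, from positive to negative, at a point $x_0$. The last inequality shows that $x_0<z$. Therefore
\[
Z'(0^+)=-\frac4\pi\int_{\{U>0\}}\psi\,dx\ge-\frac4\pi\int_0^z\psi\,dx>0 .
\]
Next, $U_+=D-\min\{D,H\}$ and $\Lambda(D)=0$. On $(0,z)$ the minimum equals $H$, which is increasing there. Hence
\[
-\frac\pi4Z(0)=\int_0^\pi\min\{D,H\}\psi\,dx\le\int_0^zH\psi\,dx\le H(x_0)\int_0^z\psi\,dx<0 .\qedhere
\]
\end{proof}

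Fix such $\tau$ and $c_*$. Choose $\eta\in(0,1/3)$ with $Z(0)\eta/(1-\eta)<Z(c_*)-Z(0)$. For $\ell>1$, put
\[
h(u)=\sum_{i=1}^M\eta^i(u-\ell^{2i})_+,\qquad\zeta(B)=\frac{\Lambda(h(BU))}B=\sum_{i=1}^M\eta^iZ(\ell^{2i}/B)\quad(B>0),
\]
and
\[
L=Z(0)\sum_{i=1}^M\eta^i,\qquad B_i^-=\ell^{2i-1},\qquad B_i^+=\ell^{2i}/c_* .
\]
As $\ell\to\infty$, we have $\zeta(B_i^-)\to Z(0)\sum_{l<i}\eta^l<L$. Likewise $\zeta(B_i^+)\to Z(0)\sum_{l<i}\eta^l+\eta^iZ(c_*)$, which exceeds $L$ by the choice of $\eta$. So we can fix $\ell$ with
\begin{equation}\label{alt}
B_1^-<B_1^+<B_2^-<\dots<B_M^+,\qquad\zeta(B_i^-)<L<\zeta(B_i^+)\quad(1\le i\le M).
\end{equation}

Let $f_0(u)=\min\{u,0\}+h(u)$, and let $Y_s$ be the time-$s$ map of $\dot u=-f_0(u)$. It acts pointwise on functions. Since $f_0$ is $1$-Lipschitz and $0\le h'\le1/2$, for $s\ge0$ we have
\begin{equation}\label{Y}
\begin{gathered}
Y_su=e^{-s}u\quad(u\le0),\qquad e^{-s/2}u\le Y_su\le u\quad(u\ge0),\\
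|Y_su-u|\le s|u|,\qquad|Y_su-u+sf_0(u)|\le s^2|u| .
\end{gathered}
\end{equation}

\begin{lemma}\label{weak}
There are $\varepsilon,\kappa>0$ with the following property. If $1\le i\le M$, $\mu\in\R$, $v=\mu D-B_i^\pm H$ and $\langle Y_\varepsilon v\rangle_1=0$, then
\[
\pm\big(\kappa B_i^\pm-\langle Y_\varepsilon v\rangle_2\big)>0 .
\]
\end{lemma}

\begin{proof}
Write $B=B_i^\pm$. By \eqref{ids} and \eqref{Y},
\[
|\mu-B|\langle D\rangle_1=|\langle v-Y_\varepsilon v\rangle_1|\le C\varepsilon(|\mu|+B).
\]
So $v=BU+O(\varepsilon)$ uniformly, while $\Lambda(v)=B\Lambda(U)$ exactly. Consequently
\[
\langle Y_\varepsilon v\rangle_2=\Lambda(Y_\varepsilon v)=B\Lambda(U)-\varepsilon B\big[\Lambda(\min\{U,0\})+\zeta(B)\big]+O(\varepsilon^2).
\]
Take $\kappa=\Lambda(U)-\varepsilon[\Lambda(\min\{U,0\})+L]$, which is positive for small $\varepsilon$. Then
\[
\kappa B-\langle Y_\varepsilon v\rangle_2=\varepsilon B(\zeta(B)-L)+O(\varepsilon^2),
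\]
and \eqref{alt} finishes the proof.
\end{proof}

\subsection{The period map with instantaneous pulses}

Fix $\varepsilon$ and $\kappa$. For large $s$, define $T$ by $\kappa e^{(\lambda-4)T}=e^s$. Since $\lambda>4$, $T\to\infty$ as $s\to\infty$. Let $C_0$ be the space of continuous functions vanishing at $0$ and $\pi$, with the supremum norm. For $\phi\in C_0$, set
\[
\Phi(\phi)=Y_\varepsilon S(\tau)Y_s(e^s\phi),\qquad F(\phi)=e^{-s}S(T)\Phi(\phi).
\]
The map $F$ is continuous from $C_0$ to $C^1$, and for $T\ge1$
\begin{equation}\label{F}
\begin{gathered}
\langle F(\phi)\rangle_1=\frac{e^{3T}}\kappa\langle\Phi(\phi)\rangle_1,\qquad\langle F(\phi)\rangle_2=\frac1\kappa\langle\Phi(\phi)\rangle_2,\\
\|Q_2F(\phi)\|_{C^1}\le Ce^{-5T}\|\Phi(\phi)\| .
\end{gathered}
\end{equation}

Put $A_0=2B_M^++3$. Let $\mathcal R_i$ be the compact convex subset of $C_0$ formed by the functions
\[
\phi=A\sin x+B\sin2x+w,\quad|A|\le A_0,\quad B_i^-\le B\le B_i^+,\quad P_2w=0,\quad\Lip(w)\le e^{-T}.
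\]
Note that $|w|\le2e^{-T}\sin x$.

Let $\tilde F:\mathcal R_i\to C^1\cap C_0$ be any continuous map. Write $\tilde F(\phi)=\bar A\sin x+\bar B\sin2x+\bar w$, with $P_2\bar w=0$. Define $\tilde F^\sharp(\phi)\in\mathcal R_i$ by giving its three components:
\begin{itemize}
\item the point of $[-A_0,A_0]$ nearest to $2A-\bar A$;
\item the point of $[B_i^-,B_i^+]$ nearest to $\bar B$;
\item the function $\bar w/\max\{1,e^T\Lip(\bar w)\}$.
\end{itemize}
By Schauder's theorem, $\tilde F^\sharp$ has a fixed point. Call a fixed point \emph{good} if $|A|<A_0$, $B_i^-<B<B_i^+$ and $\Lip(\bar w)<e^{-T}$. A good fixed point of $\tilde F^\sharp$ is a fixed point of $\tilde F$.

\begin{lemma}\label{good}
If $s$ is large, every fixed point of $F^\sharp$ in $\mathcal R_1\cup\dots\cup\mathcal R_M$ is good. Moreover, if $\phi_i\in\mathcal R_i$ are such fixed points and $\chi_i=S(T/2)\Phi(\phi_i)$, then all $\chi_i$ and all $\chi_i-\chi_{i-1}$ belong to $\Psi_2^+$.
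\end{lemma}

\begin{proof}
By \eqref{Y},
\[
Y_s(e^s\phi)=p+\min\{\phi,0\},\qquad\text{where }p=Y_s(e^s\phi_+)\ge e^{s/2}\phi_+ .
\]
It also follows from \eqref{Y} that, for $c>0$,
\begin{equation}\label{sign}
\pm\phi\ge c\sin x\quad\Longrightarrow\quad\pm\langle\Phi(\phi)\rangle_1\ge ce^{-\varepsilon}e^{(\lambda-1)\tau}.
\end{equation}
If $A=\pm A_0$, then $\pm\phi\ge\sin x$. By \eqref{F} and \eqref{sign}, $\pm\bar A>A_0$ for large $s$, and $\phi$ is not a fixed point of $F^\sharp$. So every fixed point has $|A|<A_0$. It then has $\bar A=A$, that is,
\begin{equation}\label{bal}
\langle\Phi(\phi)\rangle_1=\kappa e^{-3T}A .
\end{equation}

Take any sequence $s\to\infty$ with fixed points $\phi\in\mathcal R_i$. Passing to a subsequence, we may assume that $(A,B)\to(A_\infty,B_\infty)$. Since $Y_\varepsilon v\ge e^{-\varepsilon}v$ for all $v$,
\[
\langle\Phi(\phi)\rangle_1\ge e^{-\varepsilon}e^{(\lambda-1)\tau}\big(\langle p\rangle_1+\langle\min\{\phi,0\}\rangle_1\big).
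\]
By \eqref{bal}, $\langle p\rangle_1$ is bounded, and we may assume that $\langle p\rangle_1\to2\mu$. It follows that $\langle\phi_+\rangle_1\to0$, so $A_\infty\le-2B_\infty$. Strict inequality would give $\phi\le-c\sin x$ for some $c>0$ and large $s$, contradicting \eqref{sign} and \eqref{bal}. Hence $A_\infty=-2B_\infty$, and
\[
\min\{\phi,0\}\to-B_\infty(2\sin x-\sin2x)\quad\text{uniformly.}
\]

Since $\phi\le(A+2B\cos x+2e^{-T})\sin x$, the support of $p$ shrinks to the point $0$. Now $p\ge0$, $|\sin kx|\le k\sin x$, and $\sin kx/\sin x\to k$ as $x\to0$. Therefore $|\langle p\rangle_k|\le k\langle p\rangle_1$ and $\langle p\rangle_k\to2k\mu$, so $S(\tau)p\to\mu D$ uniformly. We conclude that
\[
\Phi(\phi)\to Y_\varepsilon v\ \text{ uniformly},\qquad v=\mu D-B_\infty H,\qquad\langle Y_\varepsilon v\rangle_1=0 .
\]
In particular $\Phi(\phi)$ is bounded, and \eqref{F} gives $\Lip(\bar w)<e^{-T}$ for large $s$. Suppose that $B=B_i^+$ along a subsequence. Then \eqref{F} and Lemma \ref{weak} give $\bar B<B_i^+$ eventually, which is impossible at a fixed point. In the same way, $B=B_i^-$ would give $\bar B>B_i^-$, which is also impossible. As the sequence was arbitrary, for large $s$ all fixed points are good and $\Phi$ is uniformly bounded on them.

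At a good fixed point, $\langle\Phi(\phi)\rangle_2=\kappa B$. Together with \eqref{bal}, this gives
\[
e^{-(\lambda-4)T/2}S(T/2)\Phi(\phi)=\kappa B\sin2x+O(e^{-3T/2})\quad\text{in }C^1 .
\]
The last assertion follows, because the compact intervals $[B_i^-,B_i^+]\subset(0,\infty)$ are disjoint and increasing.
\end{proof}

\subsection{Smoothing the pulses}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $s$ as in Lemma \ref{good}. Let $f_k$ be $u^3/k$ plus the convolution of $\min\{u+1/k,0\}+h(u)$ with a non-negative mollifier supported in $(-\frac1{2k},\frac1{2k})$. Then $f_k$ has the properties required of $f$, and $f_k\to f_0$ locally uniformly. Take $b\in C_c^\infty(0,1)$ with $b\ge0$ and $\int b=1$. For large $k$, let $\beta_k$ be the smooth $(\tau+T)$-periodic function given on $[0,\tau+T]$ by
\[
\beta_k(t)=\frac1k+s\,k\,b(kt)+\varepsilon\,k\,b\big(k(t-\tau)\big).
\]
Let $u_k$ solve \eqref{P} with $g=\beta_kf_k$ and $u_k(0)=e^s\phi$. We claim that, for $0<t\le T$,
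\begin{equation}\label{conv}
u_k(\tau+t)\to S(t)\Phi(\phi)\quad\text{in }C^1,\text{ uniformly for }\phi\in\mathcal R_i .
\end{equation}

By comparison, $\|u_k(t)\|_\infty\le e^{\lambda t}\|e^s\phi\|_\infty$. So only a bounded range of values of $u$ matters. On $[0,1/k]$, let $z(t)=Y_{\sigma(t)}u_k(0)$, where $\sigma(t)=\int_0^t\beta_k$. Then
\begin{align*}
z(t)&=u_k(0)-\int_0^t\beta_k(r)f_0(z(r))\,dr,\\
u_k(t)&=S(t)u_k(0)-\int_0^t\beta_k(r)S(t-r)f_k(u_k(r))\,dr .
\end{align*}
The functions $u_k(0)$ and $f_0(z(r))$ stay in a compact subset of $C_0$, on which $S(t)\to I$ uniformly as $t\to0$. Since $\sigma(1/k)\to s$, we obtain
\[
\|u_k(t)-z(t)\|_\infty\le o(1)+e^\lambda\int_0^t\beta_k(r)\|u_k(r)-z(r)\|_\infty\,dr .
\]
Gronwall's inequality gives $u_k(1/k)\to Y_s(e^s\phi)$. On $[1/k,\tau]$ we have $\beta_k=1/k$, so $u_k(\tau)\to S(\tau)Y_s(e^s\phi)$. These limits are uniform in $\phi$. In particular, the $u_k(\tau)$ stay in a compact subset of $C_0$, and the same argument gives $u_k(\tau+1/k)\to\Phi(\phi)$. For the rest of the period $\beta_k=1/k$, and the smoothing property of $S(t)$ yields \eqref{conv}.

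Put $F_k(\phi)=e^{-s}u_k(\tau+T)$, and let $\phi_i^k\in\mathcal R_i$ be a fixed point of $F_k^\sharp$. By \eqref{conv}, along a subsequence each $\phi_i^k$ converges to a fixed point $\phi_i$ of $F^\sharp$, and $F_k(\phi_i^k)\to F(\phi_i)$ in $C^1$. The points $\phi_i$ are good. Hence so are the $\phi_i^k$ for large $k$ in the subsequence.

Fix such a $k$, large enough, and take $\beta=\beta_k$, $f=f_k$. The solutions $\xi^i$ with $\xi^i(0)=e^s\phi_i^k$ are $(\tau+T)$-periodic. By \eqref{conv} and Lemma \ref{good}, the functions $\xi^i$ and $\xi^i-\xi^{i-1}$ lie in $\Psi_2^+$ at time $\tau+T/2$. A nontrivial periodic solution of \eqref{L} has no exceptional times, so they lie in $\Psi_2^+$ at all times.

Finally, let $i\ge2$ and let $u$ be a global solution that tends to zero at $-\infty$. Then $u-\xi^{i-1}$ has type $-2$ near $-\infty$. By Lemma \ref{lap}, it never belongs to $\Psi_2^+$. So $W^u(0)(t)$ does not meet the set
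\[
\{\phi\in\mathscr A(t):\ \phi-\xi^{i-1}(t)\in\Psi_2^+\}.
\]
This set contains $\xi^i(t)$. It is open in $\mathscr A(t)$, where the topologies of $X$ and $C^1$ coincide. Hence $\xi^i(t)\notin\overline{W^u(0)(t)}$.
\end{proof}

\section{Final comments and open problems}\label{final}

Theorems \ref{morse} and \ref{semi} hold fibre by fibre, so they remain true over any closed invariant subset of $\Sigma$. This includes the $\omega$-limit set of $g$, which is the base used in \cite{BCV}.

The results separate the two parts of the theorem of \cite{BCV}. The gradient structure, with $2N+1$ Morse sets and all the connections, needs only (H1) and (H2). The reduction of each Morse set to one solution holds for all $\beta(t)f(u)$, with $\beta$ and $f$ as in the statement of Theorem \ref{counter}, if and only if $\lambda\le4$. In particular, for $\lambda>4$ the fibres of $\A$ need not be copies of the autonomous attractor. This is why Theorem \ref{semi} gives a semiconjugacy rather than a conjugacy.

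We have not studied hyperbolicity or transversality. We also leave open the following questions.

\begin{problem}
Let $\lambda>4$, and let $g$ be independent of $x$.
\begin{enumerate}
\item The function $f$ in Theorem \ref{counter} is nearly piecewise linear on a long interval. Can the fibres of $\M_j^\pm$ have more than one point when $g=\beta_+(t)u^3$ for $u\ge0$ and $g=\beta_-(t)u^3$ for $u\le0$?
\item Under (H4), is the map $\phi\mapsto\phi'(0)$ injective on each fibre of $\M_j^\pm$? It does separate the solutions constructed in Theorem \ref{counter}.
\end{enumerate}
\end{problem}

\end{document}
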